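\documentclass[a4paper,UKenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Ideal Membership in Polynomial Calculus: Reductions by Linear Algebra}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Reductions by Linear Algebra}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Proof complexity}
\keywords{Polynomial Calculus, ideal membership, constraint satisfaction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CSP}{\textsc{CSP}}
\newcommand{\IMP}{\textsc{IMP}}
\newcommand{\PC}{\textsc{PC}}
\newcommand{\PCIMP}{\textsc{PC-IMP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\runin}[1]{\par\smallskip\noindent\textbf{#1}\quad}

\begin{document}
\maketitle

\begin{abstract}
For a constraint language $\Gamma$, the problem $\PCIMP_d(\Gamma)$ asks for a low-degree Polynomial Calculus derivation, over $\Q$, of a given degree-$d$ polynomial that vanishes on the solutions of a $\CSP(\Gamma)$ instance. Bortolotti and Mastrolilli proved that efficient solvability of this problem is inherited through pp-definitions, pp-interpretations and pp-encodings. We give one short proof for all three constructions, with the same degree parameters. Every polynomial that the reduction has to derive turns out to lie in a single vector space, spanned by low-degree consequences of individual constraints. Gaussian elimination then finds the derivations and bounds their bit-size. The proof uses only interpolation and linear algebra.

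We also shorten the proofs of two applications. Languages closed under a median are handled directly, together with those closed under a semilattice operation, without appeal to the Boolean majority case. The Boolean classification of $\PCIMP_d$ follows, and no longer needs the assumption $\mathsf{P}\neq\mathsf{NP}$.
\end{abstract}

\section{Introduction}

An instance of a \emph{constraint satisfaction problem} ($\CSP$) over a finite domain can be written as a system of polynomial equations. The ideal generated by this system consists of the polynomials that vanish on all solutions. The \emph{Ideal Membership Problem} $\IMP_d(\Gamma)$ is to recognize the members of degree at most $d$ when the constraints come from a fixed language $\Gamma$ \cite{Mastrolilli21,BulatovR22}. One may further ask that membership be proved in \emph{Polynomial Calculus} ($\PC$) \cite{CleggEI96}. This gives the search problem $\PCIMP_d(\Gamma)$, which is \emph{solvable} if a derivation of degree $O(d)$ can always be found in time $n^{O(d)}$. The time bound is a real requirement over $\Q$, where low-degree derivations may need very large coefficients \cite{Hakoniemi21}. It is also what makes the problem useful for automating Sum-of-Squares proofs \cite{BortolottiMV25}.

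\runin{The reduction theorem.}
The main result of Bortolotti and Mastrolilli \cite{BortolottiM26} is that $\PCIMP_d(\Delta)$ reduces to $\PCIMP_{O(d)}(\Gamma)$, at the level of derivations, whenever $\Gamma$ pp-defines, pp-interprets or pp-encodes $\Delta$. Their proof moves a derivation through several intermediate systems. It changes the encoding by running Buchberger's algorithm, undoes the identification of equal variables, eliminates the quantified variables, and finally changes the domain. Degree and bit-size are controlled at each stage.

\runin{Our contributions.}
We prove the same theorem in one step (\cref{th:main}). Let $L$ be the linear span of the low-degree polynomials that vanish on the solutions of some \emph{single} constraint. An interpolation identity gives every member of $L$ a static certificate of low degree, and static certificates are found by solving a linear system. So it is enough to show that the required polynomials \emph{belong} to $L$. This is done by evaluating polynomials at points, and no derivation has to be designed or measured. In particular, long chains of equalities cost nothing, because $L$ is closed under sums. Closure under subalgebras, powers and homomorphic images is then a single corollary (\cref{cor:hsp}). The whole argument is in \cref{sect:static,sect:reductions}, and the only outside result it needs is that rational linear systems are solvable in polynomial time.

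The remaining sections are not needed for the main theorem. They revisit two applications in \cite{BortolottiM26}. There, solvability for the median of a chain is reduced to the Boolean majority case of \cite{BortolottiMV25}. In \cref{sect:median} we prove it from scratch, by an argument that also covers semilattices. In \cref{sect:boolean} we deduce the Boolean classification of $\PCIMP_d$, with all lower bounds unconditional. We do not revisit the $\mathsf{coNP}$-hardness result of \cite{BortolottiM26} for the decision problem.

\runin{Related work.}
The gadget and the substitution in our proof are not new. Atserias and Ochremiak \cite{AtseriasO19} showed that gadget reductions preserve the complexity of refutations. Bulatov and Rafiey \cite{BulatovR22} used gadgets and interpolation for the decision problem, and \cite{BortolottiM26} substitutes interpolated witnesses for the gadget variables. We combine these steps into one substitution and simplify its verification. \Cref{lem:local,lem:linear,lem:subst} are standard facts about Nullstellensatz and $\PC$ proofs \cite{BeameIKPP96,CleggEI96,BussGIP01}, and we include their proofs.

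\Cref{sect:median} builds on the description of Min-closed ideals by two-term polynomials and by closures of small sets \cite{Mastrolilli21,BortolottiMV25,Mastrolilli26}, and on the usual propagation algorithm for semilattices \cite{JeavonsCG97}. That a median with one argument fixed is a semilattice operation is classical \cite{BandeltH83}. In the Boolean case this is the familiar fact that a satisfiable 2-CNF becomes Horn after negating some variables. The device in \cref{sect:boolean} of replacing $0$ and $1$ by two variables comes from \cite{BortolottiM26}, where it is applied to \textsc{Minority} languages.

\section{Preliminaries}\label{sect:preliminaries}

Domains are finite nonempty subsets of $\Q$, and $X$ is a set of $n\ge2$ variables. Constants hidden in $O(\cdot)$ may depend on the fixed languages, but not on $n$ or $d$. We read $O(d)$ as $O(d+1)$.

\runin{Polynomial Calculus.}
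A $\PC$ \emph{derivation} of $g$ from $\mathcal{G}\subseteq\Q[X]$ is a list of polynomials ending in $g$. Each line is a member of $\mathcal{G}$, a rational linear combination of two earlier lines, or a variable times an earlier line. The \emph{degree} of the derivation is the maximum degree of a line. The system is \emph{sound}: all lines vanish at the common zeros of $\mathcal{G}$. A \emph{refutation} is a derivation of $1$.

\runin{$\CSP$s and polymorphisms.}
A \emph{language} $\Gamma$ over $\Lambda$ is a finite set of relations on $\Lambda$. An instance $\cT$ of $\CSP(\Gamma)$ is a set of constraints $R(x_1,\dots,x_k)$ with $R\in\Gamma$ and $x_i\in X$, repetitions allowed. It thus has $n^{O(1)}$ constraints. An operation on $\Lambda$ is a \emph{polymorphism} of $\Gamma$ if it preserves each relation of $\Gamma$ when applied coordinatewise.

For each $k$-ary $R\in\Gamma$ fix a polynomial $f_R$ whose zero set in $\Lambda^k$ is $R$. The set $\cF_\cT$ of \emph{axioms} of $\cT$ contains $f_C:=f_R(x_1,\dots,x_k)$ for each constraint $C=R(x_1,\dots,x_k)$, and the \emph{domain polynomial} $f_\Lambda(x):=\prod_{\lambda\in\Lambda}(x-\lambda)$ for each $x\in X$.

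\runin{The problem $\PCIMP_d(\Gamma)$.}
An instance is a pair $(f,\cT)$, where $\cT$ is an instance of $\CSP(\Gamma)$ and $f\in\langle\cF_\cT\rangle$ has degree at most $d$ and bit-size $n^{O(d)}$. The problem is \emph{solvable} if some algorithm outputs, on every instance, a derivation of $f$ from $\cF_\cT$ of degree $O(d)$ in time $n^{O(d)}$.

\subsection{Static certificates}\label{sect:static}

For a finite set $H\subseteq\Q[X]$, let $N_D(H)$ be the linear span of the products $mh$ of degree at most $D$, where $m$ is a monomial and $h$ is a member of $H$ or a domain polynomial. We say that $g$ \emph{follows from} $H$ if $g$ vanishes at every common zero of $H$ in $\Lambda^X$. Recall that every function $\Lambda^k\to\Q$ is given by a unique polynomial of degree less than $|\Lambda|$ in each variable, its \emph{interpolant}.

\begin{lemma}\label{lem:local}
Suppose that $g$ follows from $H$, that $g$ and the members of $H$ have degree at most $D$, and that $H$ involves only $k$ variables. Then $g\in N_{2D+k|\Lambda|}(H)$.
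\end{lemma}

\begin{proof}
Order $H$. For $h\in H$, let $e_h$ be the interpolant, in those $k$ variables, of the function that equals $1/h$ where $h$ is the first nonvanishing member of $H$, and equals $0$ elsewhere. On $\Lambda^X$, the sum $\sum_h e_hh$ is $0$ at the common zeros of $H$ and $1$ at all other points. Hence $g-\sum_h ge_hh$ vanishes on $\Lambda^X$. Divide this polynomial by the domain polynomials, which never raises the degree. The remainder is the interpolant of the zero function, so it is $0$.
\end{proof}

In particular, $f\in\langle\cF_\cT\rangle$ if and only if $f$ vanishes on all solutions of $\cT$.

\begin{lemma}\label{lem:linear}
If $g\in N_D(H)$, then a derivation of $g$ of degree at most $D$, from $H$ and the domain polynomials, can be found in time polynomial in $n^{D+1}$ and in the bit-sizes of $g$ and $H$.
\end{lemma}

\begin{proof}
Writing $g$ as a linear combination of the products $mh$ is a rational linear system with at most $(n+1)^D$ equations and $(|H|+n)(n+1)^D$ unknowns. Gaussian elimination solves it in polynomially many bit operations \cite[Chapter~3]{Schrijver86}. Derive each product by multiplying by one variable at a time, and add up.
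\end{proof}

By these two lemmas, different choices of the polynomials $f_R$ derive each other in constant degree and polynomial time. The choice is therefore immaterial.

A \emph{substitution of degree $c\ge1$} is a ring homomorphism $r\colon\Q[Y]\to\Q[X]$ with $\deg r(y)\le c$ for all $y\in Y$.

\begin{lemma}\label{lem:subst}
Such a substitution turns a degree-$\delta$ derivation of $g$ from $\mathcal{G}$ into a derivation of $r(g)$ from $r(\mathcal{G})$ of degree at most $c\delta$. The time needed is polynomial in $n^{c\delta+1}$ and in the bit-sizes of $r$ and of the derivation.
\end{lemma}

\begin{proof}
Apply $r$ to every line. Linear combinations are preserved. For a step from $q$ to $yq$, multiply $r(q)$ by each monomial of $r(y)$ and combine the results into $r(y)r(q)=r(yq)$.
\end{proof}

\section{$\PCIMP$ Reductions}\label{sect:reductions}

We first recall the notions that appear in the theorem of \cite{BortolottiM26}.

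\begin{definition}\label{def:reduction}
$\PCIMP_d(\Delta)$ \emph{$\PC$-reduces} to $\PCIMP_e(\Gamma)$ if, from an instance $(f,\cT)$ of the former, one can compute in polynomial time an instance $(f_\cS,\cS)$ of the latter, a substitution $r$ of bounded degree, and derivations of bounded degree from $\cF_\cT$ of the polynomials
\begin{equation}\label{eq:goals}
    r(h)\quad(h\in\cF_\cS)\qquad\text{and}\qquad f-r(f_\cS).
\end{equation}
\end{definition}

\begin{definition}\label{def:pp}
Let $\Gamma$ and $\Delta$ be languages over $A$ and $B$. A relation is \emph{pp-definable} in $\Gamma$ if it is defined by an existentially quantified conjunction of $\Gamma$-constraints and equalities.
\begin{itemize}
    \item $\Gamma$ \emph{pp-defines} $\Delta$ if $A=B$ and every $R\in\Delta$ is pp-definable in $\Gamma$.
    \item $\Gamma$ \emph{pp-interprets} $\Delta$ in dimension $\ell\ge1$ if there are $F\subseteq A^\ell$ and a surjection $\pi\colon F\to B$ such that $F$, $\pi^{-1}(=_B)$ and all $\pi^{-1}(R)$ with $R\in\Delta$ are pp-definable in $\Gamma$. For $k$-ary $R$, the relation $\pi^{-1}(R)\subseteq A^{\ell k}$ consists of the $(a_1,\dots,a_k)\in F^k$ with $(\pi(a_1),\dots,\pi(a_k))\in R$.
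    \item $\Gamma$ \emph{pp-encodes} $\Delta$ if, in addition, $\pi$ is a bijection.
\end{itemize}
\end{definition}

\subsection{Pp-definitions and pp-interpretations}

\begin{theorem}[$\PC$ reductions]\label{th:main}
Let $\Gamma$ and $\Delta$ be fixed languages over $A$ and $B$. Put $t=1$ if $\Gamma$ pp-defines $\Delta$, and $t=\ell|A|$ if $\Gamma$ pp-interprets or pp-encodes $\Delta$ in dimension $\ell$. Then $\PCIMP_d(\Delta)$ $\PC$-reduces to $\PCIMP_{td}(\Gamma)$ for every $d$. If $\PCIMP_{td}(\Gamma)$ is solvable, then so is $\PCIMP_d(\Delta)$.
\end{theorem}

\begin{proof}
Let $p$ be a polynomial of degree at most $t$ that agrees with $\pi$ on $F$. For a pp-definition take $\ell=1$, $F=A$ and $p=\pi=\mathrm{id}$. Otherwise interpolate any extension of $\pi$ to $A^\ell$. Let $(f,\cT)$ be an instance of $\PCIMP_d(\Delta)$. For each $x\in X$, we count the trivial condition $B(x)$ among the constraints of $\cT$. It needs no axiom, and $\pi^{-1}(B)=F$.

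\runin{The instance.}
Give each $x\in X$ a block $\mathbf{y}_x$ of $\ell$ new variables. For a constraint $C=R(x_1,\dots,x_k)$, write the pp-formula of $\pi^{-1}(R)$ on $\mathbf{y}_{x_1},\dots,\mathbf{y}_{x_k}$, with fresh quantified variables, and let $\Phi_C$ be its quantifier-free part. Let $Y$ be the set of all new variables, so that $n\le|Y|\le n^{O(1)}$. The equalities in the formulas $\Phi_C$ form a graph on $Y$. Let $\rho$ send each variable to a fixed representative of its connected component. The instance $\cS$ has variable set $Y$, and its constraints are the $\Gamma$-constraints of all the $\Phi_C$, renamed by $\rho$. Put
\[
    g:=f\big((p(\mathbf{y}_x))_{x\in X}\big),\qquad f_\cS:=\rho(g).
\]
If $a\in A^Y$ solves $\cS$, then $a\circ\rho$ satisfies every $\Phi_C$. Its blocks therefore lie in $F$, and $p$ maps them to a solution of $\cT$. So $f_\cS(a)=g(a\circ\rho)=0$, and $(f_\cS,\cS)$ is an instance of $\PCIMP_{td}(\Gamma)$.

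\runin{The substitution.}
Define a map $u\colon B^X\to A^Y$ as follows. In $u(b)$, the block $\mathbf{y}_x$ holds a fixed $\pi$-preimage of $b_x$. The quantified variables of $C=R(x_1,\dots,x_k)$ hold witnesses for the pp-formula if $b$ satisfies $C$, and arbitrary values otherwise. We make this choice once for each $R$ and each tuple $(b_{x_1},\dots,b_{x_k})$. Every coordinate of $u$ is then one of finitely many fixed functions of boundedly many coordinates of $b$. Their interpolants form a substitution $r$ of degree $c=O(1)$ with $r(h)(b)=h(u(b))$ for all $h\in\Q[Y]$ and $b\in B^X$. By construction,
\begin{equation}\label{eq:lift}
    b\text{ satisfies }C\quad\Longrightarrow\quad u(b)\text{ satisfies }\Phi_C .
\end{equation}

\runin{The derivations.}
Let $E=O(d)$ be an upper bound on $td$, on $|A|$, and on the degrees of the $f_R$ with $R\in\Gamma$. Let $L$ be the linear span of all polynomials in $\Q[X]$ of degree at most $cE$ that vanish on the solutions in $B^X$ of some single constraint of $\cT$. We claim that
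\begin{equation}\label{eq:claim}
    r(h)-r(\rho(h))\in L\qquad\text{whenever }\deg h\le E .
\end{equation}
By linearity we may assume that $h$ is a monomial. It becomes $\rho(h)$ after finitely many moves, each replacing one factor $y$ by a neighbour $y'$ in the equality graph. A move changes the monomial by some $m\cdot(y-y')$, where the equality of $y$ and $y'$ occurs in some $\Phi_C$. By \eqref{eq:lift}, $r(m\cdot(y-y'))$ vanishes on the solutions of $C$, so it lies in $L$. Summing over the moves gives \eqref{eq:claim}.

It follows that all the polynomials \eqref{eq:goals} lie in $L$.
\begin{itemize}
    \item A constraint axiom of $\cS$ is $\rho(h)$, where $h$ is the polynomial of a $\Gamma$-constraint of some $\Phi_C$. Here $r(h)\in L$ by \eqref{eq:lift}, and so $r(\rho(h))\in L$ by \eqref{eq:claim}.
    \item For a domain axiom, $r(f_A(y))$ vanishes on all of $B^X$, because $u$ takes values in $A^Y$.
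    \item The polynomial $f-r(g)$ vanishes on all of $B^X$, because $p$ maps the block $\mathbf{y}_x$ of $u(b)$ to $b_x$. Adding $r(g)-r(\rho(g))$ and using \eqref{eq:claim} gives $f-r(f_\cS)\in L$.
\end{itemize}
Apply \cref{lem:local} to each polynomial spanning $L$, with $H=\{f_C\}$, or with $H=\emptyset$ for a trivial constraint. This gives $L\subseteq N_{O(d)}(\cF_\cT)$. The polynomials \eqref{eq:goals} are computable in time $n^{O(d)}$, so \cref{lem:linear} finds derivations of them of degree $O(d)$ in time $n^{O(d)}$. This is the required reduction.

Finally, a solver for $\PCIMP_{td}(\Gamma)$ derives $f_\cS$ from $\cF_\cS$ in degree $O(d)$ and time $n^{O(d)}$. By \cref{lem:subst} we obtain, within bounds of the same form, a derivation of $r(f_\cS)$ from $r(\cF_\cS)$. Together with the derivations of \eqref{eq:goals}, it yields $f$ from $\cF_\cT$.
\end{proof}

\subsection{Algebras}

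A finite algebra is \emph{$\PC$-tractable} if $\PCIMP_d(\Gamma)$ is solvable for every $d$ and every language $\Gamma$ preserved by its operations. As before, elements are named by rational numbers.

\begin{corollary}\label{cor:hsp}
Subalgebras, finite direct powers and homomorphic images of a $\PC$-tractable algebra $\mathcal{A}$ are $\PC$-tractable.
\end{corollary}

\begin{proof}
Each of them is the image of a subalgebra $F$ of some $\mathcal{A}^\ell$ under a homomorphism $\pi$. Let $\Delta$ be a language preserved by this image. Let $\Gamma$ consist of $F$ and the $\pi$-preimages of equality and of the relations in $\Delta$. Since $\pi$ is a homomorphism, $\mathcal{A}$ preserves $\Gamma$. Since $\Gamma$ pp-interprets $\Delta$, \cref{th:main} applies.
\end{proof}

\section{Semilattices and median operations}\label{sect:median}

A \emph{semilattice operation} is an associative, commutative and idempotent binary operation, or equivalently the meet of a partial order. In this section $\Gamma$ has a ternary polymorphism $m$ such that
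\begin{equation}\label{eq:rooted}
    (\alpha,\beta)\mapsto m(\alpha,\beta,\gamma)\text{ is a semilattice operation for every }\gamma\in\Lambda .
\end{equation}
A semilattice polymorphism qualifies, by ignoring $\gamma$. So does the median of a linear order on $\Lambda$: write $\alpha\sqsubseteq\beta$ if $\alpha$ lies weakly between $\gamma$ and $\beta$, and the meet of $\alpha$ and $\beta$ in this order is the median of $\alpha,\beta,\gamma$. We start with instances for which one solution is known.

\begin{lemma}\label{lem:either}
Given an instance $\cT$ of $\CSP(\Gamma)$, a solution $s$, and a polynomial $f$ of degree at most $d$ and bit-size $n^{O(d)}$, one can find in time $n^{O(d)}$ either a degree-$O(d)$ derivation of $f$ from $\cF_\cT$, or a solution at which $f$ is nonzero.
\end{lemma}

\begin{proof}
For $a,b\in\Lambda^X$ put $a\wedge b:=m(a,b,s)$, coordinatewise. By \eqref{eq:rooted} this is the meet of a product $\le$ of partial orders $\le_x$, with a least element $\bot$. Since $s$ is a solution, the satisfying assignments of each constraint are closed under $\wedge$.

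Let $I_{x,\lambda}\in\Q[x]$ interpolate the indicator of $\{\mu\in\Lambda:\lambda\le_x\mu\}$, so that $I_{x,\bot_x}=1$. Then $I_a:=\prod_xI_{x,a_x}$ is the indicator of $\{b:a\le b\}$, and it involves only the variables in $\supp a:=\{x:a_x\ne\bot_x\}$. Let $P$ be the set of the $n^{O(d)}$ points $a$ with $|\supp a|\le d$. For each $x$, the $I_{x,\lambda}$ form a basis of the functions on $\Lambda$, by triangularity. Expanding each monomial of $f$ in these bases, we compute coefficients $c_a$ such that $f-\sum_{a\in P}c_aI_a$ vanishes on $\Lambda^X$.

Below we make $n^{O(d)}$ inferences of the form ``$g$ follows from $H$''. Each time, $H$ consists of axioms and previously derived polynomials and involves $O(d)$ variables. All these polynomials are explicit, of degree $O(d)$ and bit-size $n^{O(d)}$. So \cref{lem:local,lem:linear} carry out each inference in degree $O(d)$ and time $n^{O(d)}$.

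\runin{Propagation.}
Fix $a\in P$. We maintain a point $b\ge a$ such that $J_x:=I_a\cdot(1-I_{x,b_x})$ has been derived for every $x$. Initially $b=a$, and each $J_x$ follows from $\emptyset$. Suppose that $b$ violates a constraint $C$ with variable set $Z$. Let $M\subseteq\Lambda^Z$ be the set of assignments above $b|_Z$ that satisfy $C$, and let $H:=\{f_C\}\cup\{J_x:x\in Z\}$. Every common zero of $H$ at which $I_a=1$ restricts to a member of $M$. If $M$ is empty, then $I_a$ follows from $H$, and we stop. Otherwise replace $b|_Z$ by the meet of $M$. This meet belongs to $M$, so $b$ strictly increases, and the new $J_x$ with $x\in Z$ follow from $H$.

After at most $n|\Lambda|$ rounds, either $I_a$ has been derived or $b$ is a solution. In the second case write $\bar a:=b$. By soundness the $J_x$ vanish on all solutions, so $\bar a$ is the least solution above $a$.

\runin{Cancellation.}
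If $\bar a=\bar a'$, then $I_a-I_{a'}$ follows from the derived polynomials
\[
    I_a\cdot(1-I_{x,\bar a_x})\quad(x\in\supp a'),\qquad I_{a'}\cdot(1-I_{x,\bar a_x})\quad(x\in\supp a).
\]
Indeed, $\bar a\ge a'$, so a common zero that lies above $a$ also lies above $a'$, and symmetrically. Now start from $f-\sum_{a\in P}c_aI_a$, which follows from $\emptyset$. Remove the terms whose $I_a$ has been derived, and merge the terms with the same $\bar a$. We have then derived
\[
    f-\sum_{a\in P'}c'_aI_a ,
\]
where all $c'_a$ are nonzero and the solutions $\bar a$, $a\in P'$, are distinct. If $P'$ is empty, we have derived $f$. Otherwise choose $a\in P'$ with $\bar a$ minimal. For $a'\in P'$, we have $I_{a'}(\bar a)=1$ exactly when $\bar a'\le\bar a$, that is, when $a'=a$. By soundness, $f(\bar a)=c'_a\ne0$.
\end{proof}

The same lemma supplies the solution that it needs.

\begin{theorem}\label{th:median}
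If $\Gamma$ has a polymorphism satisfying \eqref{eq:rooted}, in particular a semilattice operation or the median of a chain, then $\PCIMP_d(\Gamma)$ is solvable for every $d$.
\end{theorem}

\begin{proof}
Add the constraints of $\cT$ one at a time, starting from an arbitrary assignment and maintaining a solution of those added so far. Let $C$ be the next constraint, and let $\chi$ interpolate the indicator of its satisfying assignments. Apply \cref{lem:either} to $\chi$, which has bounded degree, and to the constraints added so far. If it returns a solution with $\chi\ne0$, that solution also satisfies $C$, and we continue. Otherwise it derives $\chi$. As $1-\chi$ follows from $\{f_C\}$, we then derive $1$, and hence $f$.

If we reach a solution of $\cT$, we apply \cref{lem:either} to $f$. Since $f$ vanishes on all solutions, the output is a derivation.
\end{proof}

This includes the \emph{fixed-value majorities} on $\{0,1,2\}$, which return a fixed $i$ on triples of distinct values. Such an operation is the median of an order with $i$ in the middle. The algorithm also decides $\IMP_d(\Gamma)$, since on a non-member it returns a solution at which $f$ is nonzero.

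\section{The Boolean case}\label{sect:boolean}

For the lower bounds we use three published results.
\begin{enumerate}
    \item A nonempty relation preserved by all polymorphisms of $\Gamma$ is pp-definable in $\Gamma$ \cite{Geiger68,BodnarchukKKR69}.
    \item If none of \textsc{Majority}, \textsc{Min}, \textsc{Max} is a polymorphism of a Boolean language, then all its polymorphisms are \emph{affine}, that is, of the form $c\oplus\bigoplus_{i\in J}a_i$. This is read off Post's lattice \cite{Post41}.
    \item There are unsatisfiable systems in arbitrarily many variables $y_1,\dots,y_N$, consisting of the equations $y_i^2=1$ and of equations $\prod_{i\in S}y_i=(-1)^\beta$ with $|S|=O(1)$ and $\beta\in\{0,1\}$, whose $\PC$ refutations over $\Q$ need degree $\Omega(N)$. These are the Tseitin systems on bounded-degree expanders \cite{BussGIP01}.
\end{enumerate}

\begin{theorem}\label{th:boolean}
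Let $\Gamma$ be a Boolean language. If \textsc{Majority}, \textsc{Min} or \textsc{Max} is a polymorphism of $\Gamma$, then $\PCIMP_d(\Gamma)$ is solvable for every $d$. Otherwise $\PCIMP_1(\Gamma)$ is not solvable, and $\PCIMP_0(\Gamma)$ is solvable if and only if $\Gamma$ has a constant polymorphism.
\end{theorem}

\begin{proof}
The first assertion is a case of \cref{th:median}. For the rest, all polymorphisms of $\Gamma$ are affine by (2). Take a system as in (3). Form an instance $\cT$ on Boolean variables $x_1,\dots,x_N,w_0,w_1$ with one constraint
\[
    \bigoplus_{i\in S}(x_i\oplus w_0)=\beta\cdot(w_0\oplus w_1)
\]
for each equation $\prod_{i\in S}y_i=(-1)^\beta$. The relations used form a fixed finite language $\Delta$. Each is a subspace over $\mathbb{F}_2$ containing the all-ones tuple, and so is preserved by every affine operation. By (1), $\Gamma$ pp-defines $\Delta$.

Every solution of $\cT$ has $w_0=w_1$, since otherwise $y_i=(-1)^{x_i\oplus w_0}$ would solve the system. So $(w_1-w_0,\cT)$ is an instance of $\PCIMP_1(\Delta)$. The substitution
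\[
    x_i\mapsto(1-y_i)/2,\qquad w_0\mapsto0,\qquad w_1\mapsto1
\]
sends $w_1-w_0$ to $1$. It sends each axiom of $\cT$ to a polynomial of bounded degree that follows, over the domain $\{1,-1\}$, from a single equation of the system. By \cref{lem:local,lem:linear,lem:subst}, a degree-$\delta$ derivation of $w_1-w_0$ thus gives a refutation of the system of degree $\max\{\delta,O(1)\}$. Hence $\delta=\Omega(N)$. So $\PCIMP_1(\Delta)$ is not solvable, and by \cref{th:main} neither is $\PCIMP_1(\Gamma)$.

Suppose that $\Gamma$ has no constant polymorphism. Then $|J|$ is odd for every polymorphism, as otherwise identifying its arguments would give a constant. So every polymorphism preserves $\ne$, and $\Gamma$ pp-defines $\Delta\cup\{\ne\}$. Adding the constraint $w_0\ne w_1$ makes $\cT$ unsatisfiable, and the substitution above sends the new axiom to $0$. Refutations of this instance therefore need degree $\Omega(N)$, and $\PCIMP_0(\Gamma)$ is not solvable by \cref{th:main}.

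Suppose instead that $\Gamma$ has a constant polymorphism. An instance that uses an empty relation has an axiom from which every constant follows, and \cref{lem:local,lem:linear} apply. Any other instance has a constant solution, so the only possible target of degree $0$ is $f=0$.
\end{proof}

\section{Future work}

Condition \eqref{eq:rooted} fails for many majority operations. It fails even for the dual discriminator on three elements, for which solvability is known by other means \cite{BortolottiMV25}. It would be interesting to find a version of \cref{lem:either} that covers this operation and further majorities.

\end{document}
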